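\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title{Compactness of global continua of capillary-gravity water waves with general vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

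\begin{abstract}
We consider the continua of periodic capillary-gravity water waves, with general vorticity and possibly overhanging profiles, that Wahlén and Weber obtained by global bifurcation. For every vorticity function $\gamma$ in their class, we remove the alternatives of profile blow-up, conformal degeneracy and contact with the bed. If $\limsup_{|s|\to\infty}\gamma(s)/s$ lies below a positive threshold, in particular if $\gamma$ is sublinear or non-increasing, every continuum is compact. It then returns to a laminar flow or contains a wave whose surface touches itself. Touching occurs for all high modes, and for all modes if $\gamma$ is non-increasing and $\gamma(0)$ is small. Examples show that neither the return nor the growth condition can be omitted.
\end{abstract}

\section{Introduction}
This paper is about the way in which continua of two-dimensional periodic capillary-gravity waves over a flat bed end. Wahlén and Weber \cite{WW} constructed such continua for general vorticity functions, allowing stagnation points and overhanging profiles. Their main result, recalled as Theorem \ref{thm:WW}, lists seven possibilities. The bifurcation parameter, a Hölder norm of the profile, or the vorticity may be unbounded; the continuum may return to a laminar flow; the conformal mapping may degenerate; the surface may meet itself; or it may meet the bed. We shorten this list in four stages, which are collected in Theorem \ref{thm:main} and Remark \ref{rem:sharp}.

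First, the geometry of a wave is controlled by the maximum of its stream function. This removes three of the seven possibilities without any new hypothesis. Alternatives of this kind also appear for constant vorticity \cite{dB}, for interfacial waves \cite{ASW}, for pure gravity waves \cite{WW2} and for waves on Beltrami flows \cite{HTW}. Our main tool is a scale-invariant local curvature bound, Proposition \ref{prop:local}. Its proof borrows the use of Wirtinger's inequality from Bonnet's monotonicity formula for the Mumford--Shah functional \cite{Bonnet}.

Second, every continuum is compact if
\begin{equation}\label{eq:G}
\limsup_{|s|\to\infty}\frac{\gamma(s)}{s}<a_*,
\end{equation}
where $a_*>0$ depends only on the depth, the period and the Lipschitz constant of $\gamma$. This covers all sublinear and all non-increasing vorticity functions, and it leaves only two possibilities: return and self-contact. Compactness cannot come from an a priori bound on all solutions, since the bifurcation points themselves are unbounded. We show instead that waves with large mass flux have a nodal property. Nodal properties are a classical tool in global bifurcation \cite{Rab,CS,CSV}, but the usual maximum principle arguments are lost under surface tension \cite[Rem.~6.4]{WW}. We apply the maximum principle to the flow force flux function of Kozlov, Lokharu and Wheeler \cite{KLW}, who introduced it for unidirectional gravity waves. We write it in physical variables, where unidirectionality is not needed. A flow force formulation with surface tension is given in \cite{BM}.

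Third, we decide between the two remaining possibilities in many cases. Under \eqref{eq:G}, the continuum of every sufficiently high mode reaches a touching wave. If $\gamma$ is non-increasing and $|\gamma(0)|$ is small, every continuum does. Touching waves with surface tension are known from the explicit irrotational solutions of Crapper and Kinnersley \cite{Crapper,Kinnersley}, and from perturbations of the former with weak gravity \cite{CEG}. Here gravity, surface tension and depth are arbitrary.

Fourth, the resulting list is minimal. One might hope that every continuum reaches a touching wave, but this is false. We exhibit a closed loop for a compactly supported vorticity function, and an unbounded continuum, without return or contact, for one of linear growth. Closed loops of gravity waves with two layers of constant vorticity are studied in \cite{FMW}.

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:local} contains the local estimates, and Section \ref{sec:flux} treats waves with large mass flux. The two examples are in Section \ref{sec:examples}. The main theorem is stated and proved in Section \ref{sec:global}.

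\section{Statement of the problem and preliminaries}\label{sec:prelim}
Fix $g,\sigma,h,L>0$ and $0<\alpha<1$, and put $\nu=2\pi/L$. As in \cite{WW}, we always assume
\[\gamma\in C^{2,1}_{\rm loc}(\R),\qquad \ell:=\|\gamma'\|_\infty<\infty.\]
We set $\Gamma(s)=\int_0^s\gamma$ and write $\langle\cdot\rangle$ for the mean over a period. Points of the physical plane are $Z=X+iY$. We seek an even, $L$-periodic domain $\Omega$ between the bed $Y=0$ and a curve $S$ of curvature $\kappa$, and an even, $L$-periodic function $\psi$, such that
\begin{subequations}\label{eq:problem}
\begin{align}
\Delta\psi&=-\gamma(\psi)&&\text{in }\Omega,\\
\tfrac12|\nabla\psi|^2-\sigma\kappa+g(Y-h)&=Q&&\text{on }S,\label{eq:Bern}\\
\psi&=0&&\text{on }S,\\
\psi&=-m&&\text{on }Y=0.
\end{align}
\end{subequations}
One period of $\Omega$ is denoted by $\Omega^*$.

We recall the formulation of \cite{WW}. Let $\Omega_h=\{z=x+iy:-h<y<0\}$. An even, $L$-periodic function $w$ of mean zero determines a holomorphic function $H$ on $\Omega_h$ such that $H-z$ is periodic, $H(-\bar z)=-\overline{H(z)}$, and $\im H$ equals $0$ on $y=-h$ and $h+w$ on $y=0$. For $\lambda\in\R$ let
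\[\psi^\lambda_{yy}=-\gamma(\psi^\lambda),\qquad\psi^\lambda(0)=0,\qquad\psi_y^\lambda(0)=\lambda,\qquad m=m(\lambda):=-\psi^\lambda(-h).\]
One puts $\Omega=H(\Omega_h)$ and $\psi\circ H=\psi^\lambda+\phi$. The space $\mathcal X$ consists of the even, periodic pairs $(w,\phi)$ with $w\in C^{1,\alpha}$ of mean zero and $\phi\in C^{0,\alpha}\cap H^1$ vanishing on $\partial\Omega_h$. The open set $\mathcal O\subset\R\times\mathcal X$ is defined by $H'\ne0$ on $y=0$. The equation to be solved in $\mathcal O$ is
\begin{equation}\label{eq:fixed}
(w,\phi)=\mathcal M(\lambda,w,\phi):=\Big(\partial_x^{-2}\big((1+\mathsf Cw')\mathsf R+w'\mathsf C\mathsf R\big),\ \tilde\phi\Big).
\end{equation}
Here $\mathsf C$ is the Fourier multiplier with symbol $-i\coth(k\nu h)$, the function $\tilde\phi$ vanishes on $\partial\Omega_h$,
\[\Delta\tilde\phi=\gamma(\psi^\lambda)-\gamma(\psi^\lambda+\phi)|H'|^2,\qquad
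\sigma\mathsf R=\Big[\frac{(\lambda+\tilde\phi_y)^2}{2|H'|}+(gw-Q)|H'|\Big]_{y=0},\]
and $Q$ is fixed by $\langle\mathsf R\rangle=0$. Note that $\mathcal M$ is a $C^1$ map into $C^{2,\alpha}\times C^{2,\alpha}$.

A solution of \eqref{eq:fixed} is a \emph{proper wave} if $w>-h$ and $H$ is injective on $y=0$. Proper waves correspond to $C^{2,\alpha}$ solutions of \eqref{eq:problem}, and for them $H$ is conformal with $H'\neq0$ on $\overline{\Omega_h}$ \cite[Lems.~2.1, 3.1]{WW}. A solution is a \emph{touching wave} if $w>-h$ and $H$ is injective in $\Omega_h$ but not on $y=0$. Its surface is a regular $C^{2,\alpha}$ curve. At a double point the two arcs are tangent and the gap of air between them has closed, because $H$ maps disjoint half-discs to disjoint sets. The solutions $(\lambda,0,0)$ are called trivial. Let $\Sigma$ be the closure in $\R\times\mathcal X$ of the set of nontrivial proper waves.

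For $\lambda\ne0$ and $k\in\N$ put
\[d(k,\lambda)=\beta'(0)+\frac{\gamma(0)}\lambda-\frac{g+\sigma k^2\nu^2}{\lambda^2},\]
where $\beta''+(\gamma'(\psi^\lambda)-k^2\nu^2)\beta=0$, $\beta(-h)=0$ and $\beta(0)=1$. If there is no such $\beta$, put $d=\infty$. Suppose that
\begin{equation}\label{eq:SL}
0\text{ is not a Dirichlet eigenvalue of }\partial_y^2+\gamma'(\psi^\lambda)\text{ on }[-h,0].
\end{equation}
Then the kernel of the linearisation of \eqref{eq:fixed} at $(\lambda,0,0)$ has one basis vector for each root $k$ of $d(k,\lambda)=0$, with $w$-component $\cos k\nu x$. For a one-dimensional kernel, the Crandall--Rabinowitz transversality condition reads $d_\lambda\neq0$ \cite[Lems.~4.4, 4.5]{WW}. We call $\lambda_0\ne0$ a \emph{simple bifurcation value} if it satisfies \eqref{eq:SL}, $d(\cdot,\lambda_0)$ has exactly one root $k_0\in\N$, and $d_\lambda(k_0,\lambda_0)\neq0$.

\begin{theorem}[{\cite[Thm.~6.2]{WW}}]\label{thm:WW}
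Let $\lambda_0$ be a simple bifurcation value. Then $(\lambda_0,0,0)\in\Sigma$, and its connected component $\CC$ has one of the following properties:
\begin{enumerate}[label=(\roman*),nosep]
\item along a sequence in $\CC$, either $|\lambda|\to\infty$, or $\|w\|_{C^{0,\delta}}\to\infty$ for all $\delta\in(6/7,1]$, or $\|\gamma(\psi)\|_{L^p(\Omega^*)}\to\infty$ for all $p>1$;
\item $\CC$ contains a second trivial solution;
\item along a sequence in $\CC$, $w$ converges in $C^{1,\alpha}$ to a function whose surface is not of class $C^{1,\beta}$ for any $\beta>0$;
\item at some point of $\CC$, $H$ is not injective on $y=0$;
\item at some point of $\CC$, $\min w=-h$.
\end{enumerate}
\end{theorem}

In particular, if $\CC$ is a compact set of proper waves, then (ii) holds.

Except in Section \ref{sec:examples}, we take $\sigma=1$ in all proofs. This is achieved by dividing $\psi$ by $\sqrt\sigma$, which changes neither $\ell$ nor \eqref{eq:G}. In Sections \ref{sec:local} and \ref{sec:flux}, a wave is a proper wave unless stated otherwise. We extend $\psi$ by zero to the air; bounds on $\gamma(\psi)$ refer to the water only. Let $e^{i\theta}=H'/|H'|$ be the unit tangent of $S$, which has the water on its right, and let $Y_{\min}$, $Y_{\max}$ be the extreme heights of $S$. Put
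\[q=|\nabla\psi|,\qquad b=Q+g(h-Y),\qquad\varrho=\operatorname{dist}(\cdot,S).\]
With $s$ denoting arc length, \eqref{eq:Bern} becomes
\begin{equation}\label{eq:kappa}
\theta_s=\kappa=\tfrac12q^2-b.
\end{equation}
The problem is invariant under \emph{magnification by $1/r$}, that is, under $\psi\mapsto r^{-1/2}\psi(Z_0+r\,\cdot)$. This multiplies $q^2$, $b$ and $\kappa$ by $r$, the vorticity by $r^{3/2}$, and $g$ by $r^2$. The letters $c,C$ stand for positive constants, and $u\asymp v$ means $cv\le u\le Cv$.

\begin{lemma}\label{lem:geometry}
There is $h_0=h_0(h,L)>0$ such that every proper wave satisfies:
\begin{enumerate}[label=(\roman*),nosep]
\item $h_0\le Y_{\min}\le h$, and $\varrho\le h+L$ in $\Omega$;
\item $S$ meets each line $X=jL/2$, $j\in\mathbb Z$, exactly once;
\item $b\ge g(Y_{\max}-Y)\ge0$ in $\overline\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By reflection, $H$ is univalent in $|y+h|<h$. On $y=-h$ the function $H'$ is positive with mean one, so $H'\ge c(h,L)$ there by Koebe's distortion theorem. The one-quarter theorem gives $Y_{\min}\ge h_0$. The rest of (i) follows from $\langle w\rangle=0$ and periodicity. By symmetry and injectivity, $\re H(z)=jL/2$ holds only for $x=jL/2$, which is (ii). At a highest point of $S$ we have $\kappa\le0$, hence $b\ge0$ by \eqref{eq:kappa}. This gives (iii).
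\end{proof}

\section{Local estimates at the free surface}\label{sec:local}
\subsection{Barriers}
\begin{lemma}\label{lem:barrier}
Let $Z_0\in S$, $r>0$ and $\beta\ge0$. The following hold with absolute constants.
\begin{enumerate}[label=(\roman*)]
\item If $u\ge0$ is continuous on $\overline{B_r(Z_0)}$, vanishes on $S$, and satisfies $\Delta u\ge-\beta$ off $S$, then
\[u(Z)\le C_B\big(|Z-Z_0|/r\big)^{1/2}\big(\sup u+\beta r^2\big).\]
\item Suppose that $|\kappa|\le1/(10r)$ on the arc $I\subset S$ of length $4r$ with midpoint $Z_0$. Let $D$ be the component of $B_r(Z_0)\setminus I$ on the water side. If $u\ge0$ is continuous on $\overline D$, vanishes on $I$, and satisfies $\Delta u\ge-\beta$ in $D$, then
\[u(Z)\le C|Z-Z_0|\big(r^{-1}\sup\nolimits_Du+\beta r\big).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take $Z_0=0$. The curve $S$ joins $0$ to infinity. By Beurling's projection theorem \cite[Ch.~III]{GM}, the part of $\partial(B_r\setminus S)$ outside $B_t$ therefore has harmonic measure at most $C(|Z|/t)^{1/2}$ at $Z$. Integrating the boundary values of the subharmonic function $u+\beta|Z|^2/4$ gives (i). In (ii), $D$ has an exterior disc of radius $r/4$ at $0$, and the usual radial barrier applies.
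\end{proof}

We shall use this for $u=|\psi|$, which satisfies $\Delta|\psi|\ge-\sgn(\psi)\gamma(\psi)$ in $Y>0$. Together with interior gradient estimates, (i) shows that local bounds for $\psi$ and $\gamma(\psi)$ give a local $C^{0,1/2}$ bound for $\psi$, whatever the shape of $S$. In the rest of this section, discs on which hypotheses are made do not meet the bed.

\subsection{Necks}
\begin{lemma}\label{lem:neck}
Let $Z_0\in S$, and suppose that $|\psi|,|\gamma(\psi)|,|\kappa|,g\le K$ in $B_1(Z_0)$. Let $r$ be the radius of the largest disc in $\Omega$ tangent to $S$ at $Z_0$. There are $c,C$, depending only on $K$, such that if $r\le c$, then $b(Z_0)\le Cr^{1/3}$ and some $Z_1\in S$ satisfies
\[|Z_1-Z_0|\le2r,\qquad|e^{i\theta(Z_0)}+e^{i\theta(Z_1)}|\le C\sqrt r.\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:barrier}(ii), $|\psi|\le C\varrho$ in $B_{1/4}(Z_0)$. Since $r$ is small and the curvature is bounded, the disc touches $S$ at a second point $Z_1$, and arcs of a fixed length around $Z_0$ and $Z_1$ are disjoint. Disjoint arcs of bounded curvature at distance $O(r)$ are parallel there up to an angle $O(\sqrt r)$.

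Use coordinates $(\xi,\eta)$ centred at $Z_0$, with the $\eta$-axis normal to $S$ and pointing into the air. The arcs are graphs $f_0>f_1$ over $|\xi|\le c$. The disc lies between them, so there is water directly below $f_0$ and directly above $f_1$. This proves the assertion on the tangents. It also shows that $t=f_0-f_1$ satisfies
\[t''=\kappa_0(1+f_0'^2)^{3/2}+\kappa_1(1+f_1'^2)^{3/2},\]
where $\kappa_j$ is the curvature of $S$ on the graph $f_j$.

From $t>0$, $|t''|\le C$ and $t(0)\le Cr$ we get $t\le C(r+\xi^2)$. Hence $|\psi|\le C(r+\xi^2)$ between the graphs. Apply Lemma \ref{lem:barrier}(ii), with radius $\sqrt r+|\xi|$, to the function that equals $|\psi|$ between the graphs and zero elsewhere. It gives $q^2\le C(r+\xi^2)$ on both graphs, for $|\xi|\le c$. With $b_0=b(Z_0)$, \eqref{eq:kappa} now yields $\kappa_j\le C(r+|\xi|)-b_0$. So either $b_0\le Cr$, or $t''\le-b_0$ for $|\xi|\le c\min\{b_0,1\}$. In the second case $t>0$ forces $cb_0\min\{b_0,1\}^2\le t(0)\le Cr$.
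\end{proof}

\begin{corollary}\label{cor:circle}
There is no sequence of magnified waves, with surface arcs of length $3\pi$, such that the bounds assumed in Lemma \ref{lem:neck} hold with a fixed $K$ at all points of the arcs, while $q\to0$ and $b\to1$ uniformly on them.
\end{corollary}
\begin{proof}
We would have $\kappa\to-1$. Up to rigid motions, the arcs would converge to a unit circle, traversed one and a half times with the water inside. The first and last thirds are disjoint and converge to the same half-circle. By Lemma \ref{lem:neck}, $\Omega$ contains tangent discs of a fixed radius along both. On the radius through the midpoint of the half-circle, the inner arc then enters a tangent disc of the outer one, which is impossible.
\end{proof}

\subsection{Curvature}
\begin{lemma}\label{lem:small}
There are absolute constants $\delta_0,C_0>0$ such that, if $Z_0\in S$ and $|\psi|,|\gamma(\psi)|,g\le\delta_0$ in $B_1(Z_0)$, then $q^2+b\le C_0$ at $Z_0$.
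\end{lemma}
\begin{proof}
Otherwise there is a sequence, with $Z_0=0$, for which the bounds hold with $\delta\to0$ and $(q^2+b)(0)\to\infty$. Let $Z_1$ maximise $(\frac12-|Z|)(q^2+b)$ on $S\cap\overline{B_{1/2}}$. Put $\rho=\frac12-|Z_1|$ and $k=(q^2+b)(Z_1)$. Then $k\rho\to\infty$. Since $b\ge0$, we have $|\kappa|\le2k$ on $S\cap B_{\rho/2}(Z_1)$.

By Lemma \ref{lem:barrier}(i), $|\psi|\le C\delta k^{-1/2}$ within distance $1/k$ of $S\cap B_{1/2}$. Part (ii), with $r=1/(20k)$, gives $q^2\le C\delta^2k$ on $S\cap B_{\rho/4}(Z_1)$. As $|\nabla b|\le\delta$, it follows that $b/k\to1$ there. Magnification by $k$ contradicts Corollary \ref{cor:circle}.
\end{proof}

The smallness assumption can be dropped.

\begin{proposition}\label{prop:local}
Let $Z_0\in S$, and suppose that $r^{-1/2}|\psi|$, $r^{3/2}|\gamma(\psi)|$ and $r^2g$ are at most $K$ in $B_r(Z_0)$. Then $r(q^2+b)\le C(K)$ at $Z_0$.
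\end{proposition}
\begin{proof}
We may take $r=1$ and $Z_0=0$. Suppose that $(q^2+b)(0)\to\infty$ along a sequence $\psi_n$. By Lemma \ref{lem:small} and magnification, there are $\bar r>0$ and $r_n\to0$ with
\begin{equation}\label{eq:nondeg}
\sup_{B_r}|\psi_n|\ge\delta_0\sqrt r\qquad(r_n\le r\le\bar r).
\end{equation}
Write $\psi_n(e^{t+i\vartheta})=e^{t/2}v(t,\vartheta)$. By Lemma \ref{lem:barrier}(i), $|v|\le C$ for $t<0$. Put
\[J(t)=\frac12\int_0^{2\pi}v^2\,d\vartheta,\qquad P(t)=\int_0^{2\pi}\Big(v_t^2+v_\vartheta^2-\frac{v^2}4\Big)d\vartheta.\]
Every circle around $0$ meets $S$, so $v(t,\cdot)$ has a zero. Wirtinger's inequality on an interval of length $2\pi$ gives $P\ge\int v_t^2\,d\vartheta\ge0$. The identity $\frac12\Delta\psi^2=|\nabla\psi|^2-\psi\gamma(\psi)$ holds across $S$, and it gives $J''+J'=P+O(e^{3t/2})$. Testing with cut-off functions, we obtain $\int_{-\infty}^{-1}P\,dt\le C$.

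Hence $[\log r_n,\frac12\log r_n]$ contains intervals, of length tending to infinity, over which the integral of $P$ tends to zero. Let $t_n$ be their midpoints, and magnify by $e^{-t_n}$. The $C^{0,1/2}$ bound is invariant under magnification, so a subsequence converges locally uniformly to a function $u=e^{t/2}v$. It is nonzero by \eqref{eq:nondeg}. By weak lower semicontinuity, $v_t=0$ and $v$ gives equality in Wirtinger's inequality. In rotated coordinates $\xi+i\eta=re^{i\vartheta}$, therefore,
\[u=a\sqrt r\sin(\vartheta/2),\qquad0\le\vartheta\le2\pi,\quad a\neq0.\]

We now look near the point $1$, where $|u|\le C|\eta|$. For a small fixed $\rho>0$ and large $n$, Lemma \ref{lem:small} applies at scale $\rho$ to the magnified surfaces $S_n$ in $B_{2\rho}(1)$. Thus $q$, $b$ and $\kappa$ are bounded there. In this disc $S_n$ lies within $o(1)$ of the $\xi$-axis, because $u\neq0$ elsewhere. It passes within $o(1)$ of $1$, because it meets the unit circle. So, in the square $|\xi-1|,|\eta|\le\rho$, the curve $S_n$ is a nonempty finite union of disjoint graphs with slopes $o(1)$.

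The part of the square above the top graph is water. Boundary $C^{1,\alpha}$ estimates give $q^2\to a^2/(4\xi)$ on this graph for $|\xi-1|\le\rho/2$. The magnified gravity tends to zero, so $b$ tends to a constant $b_\infty$ along a subsequence. Hence $\kappa\to a^2/(8\xi)-b_\infty$ uniformly. But $\kappa\to0$ weakly, since the slopes tend to zero. This contradicts $a\ne0$.
\end{proof}

\subsection{Waves with bounded stream function}
\begin{theorem}\label{thm:bounded}
Let $0<\beta<1$. For proper waves with $|\psi|,|\gamma(\psi)|\le M$, the quantities $Q$, $\max|\kappa|$ and $\|\log H'\|_{C^{0,\beta}(\overline{\Omega_h})}$ are bounded in terms of $M,g,h,L,\beta$. Consequently, $\Sigma$ consists of proper and touching waves, and every subset of $\Sigma$ on which $\lambda$ and $\max|\psi|$ are bounded is relatively compact in $\Sigma$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:local}, with $r=h_0$, bounds $q$ and $b$ on $S$. By Lemma \ref{lem:geometry}, this bounds $\kappa$, $Q$ and $Y_{\max}$. By Lemma \ref{lem:barrier}(ii), $|\psi|\le C\varrho$.

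We claim that $b\ge c$ wherever $\cos\theta\le\frac12$. Along $S$ we have $b\ge0$, $b_s=-g\sin\theta$ and $|b_{ss}|\le g|\kappa|\le C$, so $\sin^2\theta\le Cb$. Consider a point where $\cos\theta\le\frac12$ and $b$ has a small value $b_0$. Then $\cos\theta\le-\frac12$, so the water lies above the surface, and $b_0>0$. By Lemma \ref{lem:geometry}(iii), the water above the arc in the disc of radius $\sqrt{b_0}$ satisfies $\varrho\le Y_{\max}-Y\le Cb_0$. Lemma \ref{lem:barrier}(ii) gives $q^2\le Cb_0$ at the point.

It follows that $|b_{ss}|\le Cb$ and $\cos\theta\le-\frac12$ along the curve for as long as $b$ stays small. If $b_0$ is small enough, Gronwall's inequality shows that this lasts for an arc length $2L$. The curve then crosses a line $X=jL/2$ from right to left, contrary to Lemma \ref{lem:geometry}(ii). This proves the claim.

If the radius in Lemma \ref{lem:neck} were very small, $b$ would be small at both $Z_0$ and $Z_1$, and $\cos\theta\le\frac12$ at one of them. So $\Omega$ contains a tangent disc of a fixed small radius $r$ at every point of $S$. The inner normal segments of length $r$ are then disjoint. As the area of $\Omega^*$ and the curvature are bounded, so is the length of one period of $S$.

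Consider the positive harmonic function
\begin{equation}\label{eq:Gdef}
G=-\im H^{-1},\qquad|\nabla G|\circ H=1/|H'|.
\end{equation}
It equals $0$ on $S$ and $h$ on the bed. Lemma \ref{lem:barrier}(ii) gives $|\nabla G|\le C$ on $S$. Below $Y_{\min}$ we have $G\ge h(1-Y/Y_{\min})$, so $G\ge r$ at the centre of the tangent disc at a lowest point. Harnack's inequality along the curve of centres gives $G\ge c$ at all centres. Hopf's lemma in the discs then gives $|\nabla G|\ge c$ on $S$.

Thus $|H'|\asymp1$ on $y=0$, and $\theta_x=\kappa|H'|$ is bounded there. Since $\theta=\im\log H'$ vanishes on $y=-h$ and on $x=0$, Privalov's theorem bounds $\log H'$ in $C^{0,\beta}$. If $\lambda$ is also bounded, then $w$ and $\phi$ are bounded in $C^{1,\beta}$, and the choice $\beta>\alpha$ gives compactness. Limits lie in $\mathcal O$, solve \eqref{eq:fixed} and satisfy $w\ge h_0-h$. By Hurwitz's theorem, their $H$ is injective in $\Omega_h$.
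\end{proof}

\section{Waves with large mass flux}\label{sec:flux}
\subsection{Height and Bernoulli constant}
Let $\bar h=|\Omega^*|/L\in[Y_{\min},Y_{\max}]$ and $\bar Q=Q+g(h-\bar h)$. Conservation of momentum provides two potentials $F_1,F_2$ in $\Omega$, defined by
\begin{align*}
\nabla F_1&=\big(\bar Q-\Gamma(\psi)+\tfrac12(\psi_X^2-\psi_Y^2),\ \psi_X\psi_Y\big),\\
\nabla F_2&=\big(\psi_X\psi_Y,\ \bar Q-\Gamma(\psi)+\tfrac12(\psi_Y^2-\psi_X^2)\big).
\end{align*}
Indeed, $\Delta\psi=-\gamma(\psi)$ shows that both fields are curl-free, and that
\[\Delta F_1=-2\gamma(\psi)\psi_X,\qquad\Delta F_2=-2\gamma(\psi)\psi_Y.\]
Along $S$ we have $\partial_s(F_1+iF_2)=(\bar Q-\frac12q^2)e^{i\theta}=(g(Y-\bar h)-\kappa)e^{i\theta}$. We can therefore normalise the potentials by
\begin{equation}\label{eq:Fbdry}
F_1=-\sin\theta+g\int_{H(0)}^Z(Y-\bar h)\,dX,\qquad F_2=\cos\theta+\frac g2(Y-\bar h)^2\qquad\text{on }S.
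\end{equation}
By the choice of $\bar h$, both are periodic. On the bed, $F_2$ is constant and $\partial_YF_1=0$, and periodicity of $F_1$ gives
\begin{equation}\label{eq:Qbar}
\bar Q=\Gamma(-m)+\tfrac12\langle\psi_Y(\cdot,0)^2\rangle.
\end{equation}

Fix $R\ge h+L$ with $C_B((h+L)/R)^{1/2}\le\frac14$. We consider vorticity functions with
\begin{equation}\label{eq:aK}
\sgn(s)\gamma(s)\le a|s|+K\quad(s\in\R),\qquad\text{where }0<a\le R^{-2},\ K\ge1.
\end{equation}

\begin{lemma}\label{lem:height}
Assume \eqref{eq:aK}, and let $0\le Y_1\le Y_{\min}$ and $M_1\ge0$. If $\pm\psi\le M_1$ on $Y=Y_1$ for one choice of sign, then for $Y\ge Y_1$
\[\pm\psi\le2M_1+\tfrac12KR^2\qquad\text{and}\qquad\pm\psi\le C(M_1e^{-cY}+K),\]
where $c,C$ depend only on $h,L$. If $|\psi|\le M_1$ on $Y=Y_1$, then $Y_{\max}\le C\log(2+M_1)$, where $C$ depends also on $g$, $\gamma$ and $K$.
\end{lemma}
\begin{proof}
Let $n(t)=\sup_{Y\ge t}(\pm\psi)$. Given a point of $\Omega$, we apply Lemma \ref{lem:barrier}(i) with radius $R$ at the nearest point of $S$. For $u=(\pm\psi-M_1)_+$, extended by zero below $Y_1$, this gives $n(Y_1)-M_1\le\frac12n(Y_1)+\frac14KR^2$. For $u=(\pm\psi)_+$ and $t\ge Y_1+2R$, it gives $n(t)\le\frac12n(t-2R)+\frac14KR^2$. The two bounds follow.

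If $|\psi|\le M_1$ on $Y=Y_1$, choose $t=C\log(2+M_1)\ge h+1$ so that $|\psi|\le C$ for $Y\ge t-1$. If $Y_{\max}>t$, apply Proposition \ref{prop:local} with $r=1$ at a point of $S$ of height $t$. It gives $g(Y_{\max}-t)\le b\le C$.
\end{proof}

\begin{lemma}\label{lem:Q}
There is $a_*=a_*(h,L,\ell)\in(0,R^{-2}]$ such that, if \eqref{eq:aK} holds with $a=a_*$ and $|m|\ge K/a_*$, then $\bar Q\ge8a_*m^2$.
\end{lemma}
\begin{proof}
Otherwise there are $a_n\to0$, vorticity functions $\gamma_n$ and waves with $|m_n|\ge K_n/a_n$ and $\bar Q_n<8a_nm_n^2$. Put $u_n=-\psi_n/m_n$ and $f_n(s)=-\gamma_n(-m_ns)/m_n$. Along a subsequence, $f_n$ converges locally uniformly to a Lipschitz function $f$ with $sf(s)\le0$. By Lemma \ref{lem:height} and the $C^{0,1/2}$ bound, we may also assume that $u_n\to u$ uniformly in $Y\ge0$, and in $C^1$ near the bed. The limit satisfies
\[0\le u\le Ce^{-cY},\qquad u(\cdot,0)=1,\qquad\Delta u=-f(u)\ \text{ where }u>0,\]
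and it has a zero. By \eqref{eq:Qbar},
\begin{equation}\label{eq:energy}
\int_0^1f+\tfrac12\langle u_Y(\cdot,0)^2\rangle\le0.
\end{equation}

Let $n(Y)=\max_Xu(X,Y)$. Where $n>0$, the function $u(X,\cdot)$ with $X$ a maximum point touches $n$ from below, and there $u_{YY}\ge-f(n)$. Where $n=0$, the zero function plays the same role. So $n''\ge-f(n)\ge0$ in the sense of distributions. Thus $n$ is convex and decreases to zero, and $\frac12n'^2+\int_0^nf$ is non-increasing with limit zero.

Since $n'(0)=\max u_Y(\cdot,0)\le0$, we get $\int_0^1f+\frac12\min u_Y(\cdot,0)^2\ge0$. Hence $u_Y(\cdot,0)$ is constant and \eqref{eq:energy} is an equality. By unique continuation from the bed, $u$ agrees below its lowest zero with a solution of $v''=-f(v)$ for which $\frac12v'^2+\int_0^vf=0$. At the height of that zero, $v=v'=0$. As $f(0)=0$, this gives $v\equiv0$, contradicting $v(0)=1$.
\end{proof}

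This defines the constant in \eqref{eq:G}. For the rest of the section we assume \eqref{eq:G}, so that \eqref{eq:aK} holds with $a=a_*$ and some $K$, and we take $|m|$ large. Constants may depend on $g,h,L,\gamma$, but not on the wave.

\subsection{The flow force flux function}
By Lemma \ref{lem:height}, $|\psi|\le\frac52|m|$, and $\Gamma\le6a_*m^2$ on this range. Gradient estimates at the bed and \eqref{eq:Qbar} give $\bar Q\le Cm^2$. So, for $|s|\le\frac52|m|$,
\[\eps:=1/\bar Q\asymp m^{-2},\qquad U(s):=\pm\sqrt{2(\bar Q-\Gamma(s))},\qquad|U|\asymp|m|,\qquad|\gamma/U|\le C.\]
By \eqref{eq:Qbar} we can choose the sign so that $\psi_Y=U(\psi)$ at some point $Z_*$ of the bed. Define
\[\Xi=F_2-\int_0^\psi U(s)\,ds,\qquad\zeta=\int_0^\psi\frac{ds}{U(s)},\qquad\chi=\zeta-Y,\qquad E=\chi_Y+i\chi_X.\]
The function $\Xi$ corresponds to the flow force flux function of \cite{KLW}. From now on $U$ and $\gamma$ are evaluated at $\psi$. Since $\psi_Y+i\psi_X=U(1+E)$ and $U'=-\gamma/U$, we find
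\begin{equation}\label{eq:grad}
\Xi_Y+i\Xi_X=\tfrac12U^2E^2,\qquad|\nabla F_1|=\tfrac12U^2|E||2+E|,
\end{equation}
and
\[\Delta\Xi=\gamma U|E|^2,\qquad\Delta F_1=-2\gamma U\im E,\qquad\Delta\chi=\frac\gamma U\big(|1+E|^2-1\big).\]
Both $|E|$ and $|2+E|$ are at least $|\im E|$, and one of them is at least $1$. Therefore
\begin{equation}\label{eq:drift}
|\Delta\Xi|\le C|\nabla\Xi|,\qquad|\Delta F_1|\le C|\nabla F_1|.
\end{equation}
So $\Xi$ and $F_1$ solve linear equations with bounded drift and no zeroth-order term. This remains true after odd reflection of $\Xi-\Xi(Z_*)$, and even reflection of $F_1$, across the bed. Put
\[A=\max_S|e^{i\theta}-1|\le2,\qquad\HH=Y_{\max}-Y_{\min},\qquad\Lambda=\tfrac12A^2+\tfrac g2\HH^2.\]

\begin{lemma}\label{lem:E}
We have $|\Xi-1|\le\Lambda\le C$ and $|E|^2\le C\eps\Lambda/\varrho$ in $\Omega$.
\end{lemma}
\begin{proof}
On $S$, \eqref{eq:Fbdry} gives $|\Xi-1|\le\Lambda$. On the bed $\Xi$ is constant, and $\nabla\Xi(Z_*)=0$. By Hopf's lemma, this constant lies between the extreme values of $\Xi$ on $S$. Hence $|\Xi-1|\le\Lambda$ in $\Omega$. The interior gradient estimate gives $|\nabla\Xi|\le C\Lambda/\varrho$, which is the bound for $E$.

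Now integrate $\nabla\chi$ vertically from the bed, where $\chi$ is constant, to the line $Y=Y_{\min}$, using $\varrho\ge Y_{\min}-Y$. The oscillation of $\zeta$ on that line is at most $C\sqrt{\eps\Lambda}$, and $\zeta$ has a zero on it. So $|\psi|\le C\sqrt\Lambda$ there. Lemma \ref{lem:height} gives $\Lambda\le2+C\log^2(2+\Lambda)$, whence $\Lambda\le C$.
\end{proof}

\begin{proposition}\label{prop:conformal}
We have $|E|\le C$ in $\Omega$, $|\kappa|\le C/\eps$ on $S$, and $|H'|\asymp1$ in $\Omega_h$.
\end{proposition}
\begin{proof}
\emph{Step 1: the surface at scale $\eps$.} Integration from the nearest point of $S$ gives $|\zeta|\le\varrho+C\sqrt{\eps\varrho}$. So $|\psi|\le C\sqrt\eps$ where $\varrho\le\eps$, and Proposition \ref{prop:local} gives $|\kappa|\le C/\eps$. Since $\HH\le C$, we have $\eps b=1+O(\eps)$. By Lemma \ref{lem:neck}, $\Omega$ contains a tangent disc of radius $c\eps$ at every point of $S$. Lemma \ref{lem:barrier}(ii) and interior estimates give $|\zeta|\le C\varrho$ and $|E|\le C$. In particular,
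\begin{equation}\label{eq:chi}
|\Delta\zeta|=|\Delta\chi|\le C|\nabla\chi|\le C.
\end{equation}

At a positive maximum of $\zeta$ we have $\zeta_Y\le0$, hence $|E|\ge1$ and $\varrho\le C\eps$. So $\zeta\le C\eps$ everywhere. If $\varrho(Z)$ exceeds a large multiple of $\eps$, then $\zeta_Y\ge\frac12$ on the segment from $Z$ to $Z+i\varrho(Z)/2$. It follows that
\begin{equation}\label{eq:zeta}
\tfrac14\varrho-C\eps\le-\zeta\le C\varrho\qquad\text{in }\Omega.
\end{equation}

\emph{Step 2: comparison with the function $G$ of \eqref{eq:Gdef}.} Fix $K_1$ so large that $|\nabla\zeta|\ge\frac12$ in $D=\{\zeta<-K_1\eps\}$. By \eqref{eq:chi}, $e^{\pm B\zeta}$ are subharmonic in $D$ for a large fixed $B$. On the bed, $-\zeta\asymp1$ and $G=h$. With $G_0=\sup_{\Omega\setminus D}G$, the maximum principle gives
\[c\big(e^{-B\zeta}-e^{BK_1\eps}\big)\le G\le G_0+C\big(1-e^{B\zeta}\big)\qquad\text{in }D.\]
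Hence $c\varrho-C\eps\le G\le G_0+C\varrho$ in $\Omega$. Outside $D$ we have $\varrho\le C\eps$ by \eqref{eq:zeta}. So Lemma \ref{lem:barrier}(i), with a large multiple of $\eps$ as radius, gives $G_0\le\frac12(G_0+C\eps)$. Part (ii) now yields $G\le C\varrho$ and $|\nabla G|\le C$.

For a large fixed $C_1$, the function $u=(|\zeta|-C_1G)_+$ vanishes on $S$ and wherever $\varrho\ge C\eps$, and $\Delta u\ge-C$. In the same way, Lemma \ref{lem:barrier}(i) gives $\sup u\le\frac12(\sup u+C\eps^2)$. By part (ii),
\begin{equation}\label{eq:zetaG}
|\nabla\zeta|\le C_1|\nabla G|+C\eps\qquad\text{on }S.
\end{equation}

\emph{Step 3: the lower bound for $|\nabla G|$.} Suppose that $|\nabla G(Z_n)|\to0$ at surface points of waves with $\eps\to0$. After magnification by $1/\eps$, the functions $G/\eps$ are uniformly Lipschitz. By Hopf's lemma they tend to zero at the centre of the tangent disc at $Z_n$. By Harnack's inequality and the Lipschitz bound, they tend to zero uniformly on the tangent discs along an arc of length $4\pi$. Lemma \ref{lem:barrier}(ii) gives $|\nabla G|\to0$ on an arc of length $3\pi$. By \eqref{eq:zetaG}, $\eps q^2=2|\nabla\zeta|^2\to0$ there, contrary to Corollary \ref{cor:circle}.

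Thus $|H'|\asymp1$ on $y=0$. The maximum principle for $\log|H'|$, which is even across $y=-h$, extends this to $\Omega_h$.
\end{proof}

\subsection{A nodal property}
\begin{proposition}\label{prop:nodal}
If $|m|$ is sufficiently large and $A>0$, then on $y=0$:
\begin{enumerate}[label=(\roman*),nosep]
\item $|e^{i\theta}-1|+\eps|\theta_x|\ge cA$ everywhere;
\item every interval of length $C\eps$ contains a point where $e^{i\theta}=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: bounds proportional to $A$.} We pull all functions back to $\Omega_h$. By Proposition \ref{prop:conformal}, $\varrho\asymp|y|$ and $|w'|\le CA$. So $\Lambda\le CA^2$, and $|E|\le CA(\eps/|y|)^{1/2}$. Since $\chi$ is constant on $y=-h$ and equals $-Y$ on $y=0$, vertical integration gives
\begin{equation}\label{eq:flat}
\HH\le CA\sqrt\eps.
\end{equation}
Fix $x_0\in\R$, write $z=x_0+\eps(\xi+i\eta)$, and consider
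\[\Theta=\frac{e^{i\theta}-1}A\Big|_{\eta=0},\quad\EE=\frac EA,\quad W=\frac{1-\Xi}{A^2},\quad V=\frac{F_1}A,\quad T=\frac{\chi-\chi(x_0)}{\eps A}\]
as functions of $(\xi,\eta)$. We keep the notation $H'=dH/dz$. By \eqref{eq:drift} and \eqref{eq:chi}, each of $W,V,T$ satisfies $|\Delta u|\le C\eps|\nabla u|$. The function $W$ is bounded by Lemma \ref{lem:E}, and $V$ is bounded by \eqref{eq:Fbdry} and the maximum principle. By \eqref{eq:grad},
\begin{equation}\label{eq:scaled}
T_\eta+iT_\xi=\EE H',\qquad W_\eta+iW_\xi=-\tfrac12\eps U^2\EE^2H',\qquad|\nabla V|\asymp|\EE||2+E|.
\end{equation}
On $\eta=0$, the relations $\chi=-Y$ and \eqref{eq:kappa} give
\begin{equation}\label{eq:scaledbdry}
T_\xi=-|H'|\im\Theta,\qquad\Theta_\xi=\frac{iH'}{A}\Big(|1+E|^2-1+\eps g(Y-\bar h)\Big).
\end{equation}

We use Hölder norms on $\R\times[-1,0]$ and on its upper boundary. Since $\log|H'|$ is bounded, and $\theta_\xi$ is bounded on $\eta=0$, the function $H'$ is bounded in $C^{0,\alpha}$. So is $\eps U^2$. As $|\nabla T|\le C|\eta|^{-1/2}$, the oscillation of $T$ on unit squares is bounded. The boundary $C^{1,\alpha}$ estimate \cite[Cor.~8.36]{GT} and \eqref{eq:scaledbdry}, together with $|E|\le C$, give
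\[\|\EE\|_{C^{0,\alpha}}\le C(1+\|\Theta\|_{C^{0,\alpha}}),\qquad\|\Theta_\xi\|_{C^{0,\alpha}}\le C(1+\|\EE\|_{C^{0,\alpha}}).\]
Since $|\Theta|\le1$, interpolation bounds $\Theta$ in $C^{1,\alpha}$. Hence $\EE$ and $\nabla W$ are bounded in $C^{0,\alpha}$. Interior estimates extend these bounds to $\eta\le-1$.

Finally, $|E|\le\frac12$ for $\eta\le-\eta_0$, with $\eta_0$ fixed. In this region, \eqref{eq:scaled} and the interior gradient estimate for $V$ give
\begin{equation}\label{eq:deep}
|\EE|\le C|\nabla V|\le\frac C{|\eta|},\qquad|\nabla W|\le C|\nabla V|^2,\qquad|W-W_{\rm bed}|\le\frac C{|\eta|},
\end{equation}
where $W_{\rm bed}$ is the constant value of $W$ on the bed.

\emph{Step 2: limits.} Consider any sequence of waves with $\eps\to0$ and $A>0$. After passing to a subsequence, $A\to A_\infty$ and $W_{\rm bed}\to W_\infty$. These limits do not depend on the points $x_0$. For any choice of these points, a further subsequence of the functions above converges locally uniformly in $\eta\le0$, with $C^1$ convergence for $\Theta$ and $W$. We denote the limits by the same letters.

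The limit $\EE$ is holomorphic, and $W$, $V$ are bounded and harmonic. By \eqref{eq:Fbdry} and \eqref{eq:flat}, $W$ and $V$ are the Poisson integrals of $\frac12|\Theta|^2$ and $-\im\Theta$. The estimates \eqref{eq:deep} hold with $W_\infty$ in place of $W_{\rm bed}$.

The functions $\zeta/\eps$ converge to a Lipschitz harmonic function vanishing on $\eta=0$. It equals $k\eta$, and $k>0$ by \eqref{eq:zeta}. Thus $(1+E)H'=\zeta_y+i\zeta_x\to k$. For small $\eps$, it follows that $1+E\neq0$ on any given compact set, and that $1+E=|1+E|e^{-i\theta}$ on its part in $\eta=0$. There $|E|\le\big||1+E|^2-1\big|+|e^{i\theta}-1|$. By \eqref{eq:scaledbdry} and \eqref{eq:flat}, the limits satisfy
\begin{equation}\label{eq:ETheta}
|\nabla W|\le C|\EE|^2\le C(|\Theta|+|\Theta_\xi|)^2\qquad\text{on }\eta=0.
\end{equation}

\emph{Step 3: $W_\infty>0$.} Choose $x_0$ with $|\Theta(0)|=1$, and suppose that $W_\infty=0$. By Jensen's inequality, $V^2\le2W\le C/|\eta|$. Hence $|\nabla V|^2\le C|\eta|^{-3}$, and \eqref{eq:deep} gives $W\le C\eta^{-2}$. But $W$ is the Poisson integral of a nonnegative, nonzero function, so $W(0,\eta)\ge c/|\eta|$ for large $|\eta|$. This is a contradiction.

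\emph{Step 4: conclusion.} By Step 3, $W>0$ in $\eta<0$ for every choice of the points $x_0$. If (i) failed, we would obtain a limit with $\Theta(0)=\Theta_\xi(0)=0$. Then $W(0)=0$, and $\nabla W(0)=0$ by \eqref{eq:ETheta}. This contradicts Hopf's lemma.

If (ii) failed, we could choose $x_0$ so that $e^{i\theta}\neq1$ on $\xi$-intervals exhausting $\R$. Consider $A^{-1}\arg(1+E)$, using the continuous branch that is principal for $\eta\le-\eta_0$. It converges to a harmonic function $\omega$, equal to $\im\EE$ if $A_\infty=0$ and to $A_\infty^{-1}\arg(k/H')$ otherwise. By \eqref{eq:deep} and the Hölder bounds, $|\omega|\le C/(1+|\eta|)$. On $\eta=0$ we have $|\Theta|\le|\omega|$, and $\omega$ does not change sign, by the choice of $x_0$.

The decay of the Poisson integral $\omega$ now forces $\omega(\cdot,0)\in L^1(\R)$. Then $|\Theta|^2\in L^1(\R)$, so $W\to0$ as $\eta\to-\infty$. This contradicts Step 3.
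\end{proof}

\section{Examples}\label{sec:examples}
We give two continua that contain no touching wave. In both, $L=2\pi$, and $\sigma$ is not normalised.

\subsection{A closed loop}
\begin{proposition}\label{prop:loop}
There are $g,\sigma,h>0$ and $\gamma\in C_c^\infty(\R)$ for which a component of $\Sigma$ is a closed curve of proper waves through two simple bifurcation values.
\end{proposition}
\begin{proof}
Take $h$ slightly larger than $\pi/(2\sqrt2)$, so that $p=\sqrt2\cot(\sqrt2h)$ is small and negative. Let $\gamma(s)=3s-2p$. Then \eqref{eq:SL} holds, and
\[\lambda^2d(1,\lambda)=g_*-g-|p|(\lambda-1)^2,\qquad g_*=|p|-\sigma.\]
Choose $\sigma\in(0,|p|)$ so that $d(k,1)\neq0$ for all $k\ge2$ when $g=g_*$. This excludes countably many values.

We apply the Crandall--Rabinowitz theorem with $g$ as bifurcation parameter and $\lambda$ as an additional parameter. Transversality holds because $\partial_gd\neq0$. Near $(\lambda,g,w,\phi)=(1,g_*,0,0)$, the nontrivial solutions form an analytic surface, on which $w=s\cos x+O(s^2)$ and $g=\mathcal G(\lambda,s)$. Translation by half a period shows that $\mathcal G$ is even in $s$. Moreover, $\mathcal G(\lambda,0)=g_*-|p|(\lambda-1)^2$.

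We compute $g_2$ in $\mathcal G(1,s)=g_*+g_2s^2+O(s^4)$ by a Stokes expansion. After changing $s$ by $O(s^3)$, the surface is $Y=\bar h+\eta(X)$, where
\[\eta=s\cos X+s^2\eta_2\cos2X+s^3\eta_3\cos3X+O(s^4)\]
and $\bar h=h+\langle w\,\mathsf Cw'\rangle=h+\frac12s^2\coth h+O(s^4)$. Separation of variables gives
\[\psi=\psi_0(Y)+\sum_{k=1}^3c_k\beta_k(Y)\cos kX+O(s^4),\]
with $\psi_0''=2p-3\psi_0$, $\beta_k''=(k^2-3)\beta_k$, $\beta_k(0)=0$ and $\beta_k(\bar h)=1$. In particular,
\[\beta_1'(\bar h)=p-(2+p^2)(\bar h-h)+O(s^4),\qquad\beta_2'(\bar h)=\coth\bar h.\]
The Dirichlet conditions give $\psi_0(\bar h)=O(s^4)$, $\psi_0'(\bar h)=1+O(s^2)$, $c_1=-s+O(s^3)$ and $c_2=-s^2\eta_2+O(s^4)$. On $S$, therefore,
\[\psi_Y=\psi_0'(\bar h)+sp\cos X+s^2\big(\tfrac12\cos^2X+(2p-\coth h)\eta_2\cos2X\big)+O(s^3).\]
Bernoulli's condition says that $\frac12\psi_Y^2(1+\eta'^2)+g\eta-\sigma\kappa$ is constant. Its $s^2\cos2X$ term gives $(\coth h-p-3\sigma)\eta_2=p^2/4$, so $\eta_2=O(p^2)$. Its $s^3\cos X$ term contains $g_2$, and $\coth h$ from $c_1\beta_1'(\bar h)$. Every other contribution carries a factor $p$, $\sigma$ or $\eta_2$. Thus $g_2=-\coth h+O(p)<0$.

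So $\mathcal G$ has a nondegenerate maximum at $(1,0)$. For $g$ slightly below $g_*$, its level set is a small closed curve, which is a component of $\Sigma$. It meets $s=0$ at $\lambda=1\pm\sqrt{(g_*-g)/|p|}$, and these are simple bifurcation values. Finally, cutting off $\gamma$ outside a large interval does not change the equation near this curve.
\end{proof}

\subsection{An unbounded continuum}
\begin{proposition}\label{prop:unbounded}
Let $h=\pi$ and $\gamma(s)=s+\delta\arctan s$. For suitable $g,\sigma>0$ and small $\delta>0$, there is a simple bifurcation value whose component $\CC$ is unbounded, consists of proper waves, and contains no other trivial solution.
\end{proposition}
\begin{proof}
For $\delta=0$ we have $\psi^\lambda=\lambda\sin y$ and $d(1,\lambda)=1/\pi-(g+\sigma)/\lambda^2$. Choose $g+\sigma=1/\pi$ so that $d(k,1)\ne0$ for all $k\ge2$. For small $\delta$, let $\lambda_\delta$ be the simple zero of $d(1,\cdot)$ near $1$.

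We first describe the solutions of \eqref{eq:problem} near $w=0$, $\psi\circ H=\sin y$, leaving the flux free. Write $\Psi=\psi\circ H=\psi^\mu+\phi+ty$ with a new unknown $t$, and add the equation $\langle\Psi_y(\cdot,0)\rangle=\mu$. In the linearisation, the mean mode now solves a Cauchy problem and is invertible, while the other modes are unchanged. We apply the Crandall--Rabinowitz theorem in $\mu$, with $\delta$ as an additional parameter. In a neighbourhood independent of $\delta$, the non-laminar solutions lie on one smooth curve through $\psi^{\lambda_\delta}$, with $w=s\cos x+O(s^2)$ and $|s|<s_0$. Their flux $\mathfrak m_\delta(s)$ is even in $s$ and smooth in $(s,\delta)$.

For $\delta=0$, the linearised problem gives $\Psi_y(x,0)=1+s(\coth\pi-1/\pi)\cos x+O(s^2)$. Green's identity for $\psi$ and $\sin Y$ then gives
\[\mathfrak m_0(s)=-\langle\Psi_y(\cdot,0)\sin w\rangle=-\tfrac12(\coth\pi-1/\pi)s^2+O(s^3).\]
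After shrinking $s_0$, we have $\mathfrak m_\delta''\le-c$ on $|s|<s_0$ for all small $\delta$.

Now let $\delta>0$. By Sturm comparison, $\partial_\lambda\psi^\lambda(-\pi)\ne0$ for all $\lambda$. Hence \eqref{eq:SL} holds and $m(\lambda)$ is strictly monotone, so the only laminar solutions of \eqref{eq:fixed} are the trivial ones. Variation of constants gives $|m(\lambda)|\le C\delta$ for all $\lambda$. The set $\{(\lambda,s):m(\lambda)=\mathfrak m_\delta(s)\}$ is therefore a curve that lies in $|s|\le C\sqrt\delta$ and projects onto a half-line of values of $\lambda$. It defines an open and closed subset of $\Sigma$ with the stated properties.
\end{proof}

\section{Global bifurcation}\label{sec:global}
We need two more lemmas. The first is a variational form of the dispersion relation.

\begin{lemma}\label{lem:disp}
Suppose that $\psi^\lambda_y$ has no zero in $[-h,0]$. Then \eqref{eq:SL} holds, and $\lambda^2d(k,\lambda)=D(k\nu,\lambda)-g-k^2\nu^2$, where
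\[D(l,\lambda)=\min\Big\{\int_{-h}^0(\psi_y^\lambda)^2(\varphi'^2+l^2\varphi^2)\,dy:\ \varphi(-h)=0,\ \varphi(0)=1\Big\}.\]
The function $D$ is concave in $l^2$, and it is $O(1+l)$ for bounded $\lambda$. With $\varphi$ the minimiser,
\begin{equation}\label{eq:Dl}
D_\lambda=2\int_{-h}^0\psi_y^\lambda\,\partial_\lambda\psi_y^\lambda\,(\varphi'^2+l^2\varphi^2)\,dy.
\end{equation}
\end{lemma}
\begin{proof}
The function $\psi_y^\lambda$ solves $v''+\gamma'(\psi^\lambda)v=0$ and has no zero, which gives \eqref{eq:SL}. The Euler--Lagrange equation shows that $\beta=\psi_y^\lambda\varphi/\lambda$. Hence $D=\lambda^2\varphi'(0)=\lambda^2\beta'(0)+\lambda\gamma(0)$. The other statements follow from the definition of $D$ as a minimum.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $\delta_1=\delta_1(g,h,L,\ell)>0$ such that, if $\gamma$ is non-increasing and $|\gamma(0)|\le\delta_1$, every proper wave with $|\lambda|\le\delta_1$ is trivial.
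\end{lemma}
\begin{proof}
Let $\delta=|\lambda|+|\gamma(0)|\le1$. Then $|m|\le C\delta$, and the proof of Lemma \ref{lem:height} gives $|\psi|,|\gamma(\psi)|\le C\delta$. By Theorem \ref{thm:bounded}, $|H'|\asymp1$. Put $\tau=\|H'-1\|_\infty$. We have
\[\Delta\phi+\gamma(\psi^\lambda+\phi)-\gamma(\psi^\lambda)=-\gamma(\psi^\lambda+\phi)(|H'|^2-1).\]
As $\gamma$ is non-increasing, the maximum principle and gradient estimates give $\|\phi\|_{C^1}\le C\delta\tau$. On $S$ we have $q^2=(\lambda+\phi_y)^2/|H'|^2$, so $\osc q^2\le C\delta^2\tau$.

Since $\kappa\le0$ at a highest point and $\kappa\ge0$ at a lowest point, \eqref{eq:kappa} gives $g\osc w\le\frac12\osc q^2$. It then gives $\|\kappa\|_\infty\le\osc\kappa\le\osc q^2$. Finally, $\theta_x=\kappa|H'|$, $\langle H'\rangle=1$ and Privalov's theorem give $\tau\le C\|\kappa\|_\infty\le C\delta^2\tau$. For small $\delta$, therefore, $\tau=0$ and $\phi=0$.
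\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $g,\sigma,h,L>0$, and let $\gamma\in C^{2,1}_{\rm loc}(\R)$ satisfy $\ell=\|\gamma'\|_\infty<\infty$. Let $\lambda_0$ be a simple bifurcation value, and let $\CC$ be the component of $\Sigma$ containing $(\lambda_0,0,0)$. Then at least one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $\CC$ contains a touching wave;
\item $\CC$ is compact and contains a second trivial solution;
\item along a sequence in $\CC$, either $|\lambda|\to\infty$, or $\|\gamma(\psi)\|_{L^p(\Omega^*)}\to\infty$ for all $1\le p\le\infty$.
\end{enumerate}
Suppose in addition that $\limsup_{|s|\to\infty}\gamma(s)/s<a_*$, with $a_*=a_*(h,L,\ell)>0$ from Lemma \ref{lem:Q}. Then:
\begin{enumerate}[label=(\alph*)]
\item Every component of $\Sigma$ is compact. In particular, (A) or (B) holds.
\item For every sufficiently large $k$ there are simple bifurcation values $\lambda_k^-<0<\lambda_k^+$ with $k_0=k$ for which (A) holds and (B) fails. They account for all trivial solutions in $\Sigma$ with $|\lambda|$ large.
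\item There is $\delta_*=\delta_*(g,\sigma,h,L,\ell)>0$ such that, if $\gamma$ is non-increasing and $|\gamma(0)|\le\delta_*$, every component of $\Sigma$ that contains a trivial solution also contains a touching wave.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The alternatives.} Suppose that (A) fails and that $\lambda$ is bounded on $\CC$. By Theorem \ref{thm:bounded}, $\CC$ consists of proper waves. If $M=\max|\psi|$ is bounded on $\CC$, then $\CC$ is compact, and Theorem \ref{thm:WW} gives (B).

Otherwise $M\to\infty$ along a sequence, while $m$ stays bounded. As in Lemma \ref{lem:height}, $M-|m|\le\frac14(M+R^2\max|\gamma(\psi)|)$. So $|\gamma(\psi)|\ge cM$ at some point, and there also $|\psi|\ge cM$. The functions $\psi/M$ are bounded in $C^{0,1/2}$, and $\gamma$ is Lipschitz. Hence $|\gamma(\psi)|\ge cM$ on a disc of fixed radius in $\Omega$, which gives (C).

\emph{Proof of (a).} Lemma \ref{lem:height}, applied to the trivial solutions, gives
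\[|\lambda|\le C(1+\max|\psi^\lambda|)\le C(1+|m(\lambda)|).\]
So there is $\lambda_*$ such that the results of Section \ref{sec:flux} apply whenever $|\lambda|\ge\lambda_*-1$. Let $\Sigma_*=\Sigma\cap\{|\lambda|\ge\lambda_*\}$.

Consider first a wave with $w=0$ in this range. Then $\Lambda=0$, so $E=0$ and $\zeta=Y-h$. In particular $\int_0^{-m}ds/U(s)=-h$. This determines the sign of $U$ and the value of $\bar Q$ from $m$, and hence determines $\psi$. The same applies to $\psi^\lambda$, so the wave is trivial. We also see that $\psi^\lambda_y/\lambda\asymp1$. After increasing $\lambda_*$, we have $D(0,\lambda)>g$. By concavity, $d(\cdot,\lambda)$ then has at most one root. By the implicit function theorem, it has exactly one root $k$ if $(\lambda,0,0)\in\Sigma_*$.

Define $N\colon\Sigma_*\to\N$ as follows. At a trivial solution, $N=2k$. At a nontrivial one, $N$ is the number of points per period of $y=0$ where $e^{i\theta}=1$. We claim that $N$ is locally constant and that
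\begin{equation}\label{eq:N}
N\ge c\,m(\lambda)^2.
\end{equation}
By \eqref{eq:fixed}, convergence in $\Sigma$ implies convergence of $w$ in $C^{2,\alpha}$. So Proposition \ref{prop:nodal} extends to all nontrivial points of $\Sigma_*$. By its part (i), $\theta$ crosses $2\pi\mathbb Z$ transversally, so $N$ is locally constant at these points. Part (ii) gives \eqref{eq:N} for them.

Now let nontrivial points converge to a trivial point of $\Sigma_*$. Divide \eqref{eq:fixed} by $\|(w,\phi)\|_{\mathcal X}$. As $\mathcal M$ is $C^1$ with values in $C^{2,\alpha}\times C^{2,\alpha}$, a subsequence of the normalised pairs converges in that space to a nonzero element of the kernel. Its $w$-component is a nonzero multiple of $\cos k\nu x$. Eventually, therefore, $w'$ has exactly $2k$ zeros per period, and $H'$ is close to $1$. So $N=2k$ at all nearby nontrivial points, and hence also at all nearby trivial points of $\Sigma_*$. This proves the claim.

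By Lemma \ref{lem:height} and Theorem \ref{thm:bounded}, closed subsets of $\Sigma$ on which $\lambda$ is bounded are compact. So $N\le N_0$ on $\Sigma\cap\{|\lambda|=\lambda_*\}$ for some $N_0$. For each $j>N_0$ and each sign, the set
\[\Sigma_j^\pm=\{(\lambda,w,\phi)\in\Sigma:\pm\lambda>\lambda_*,\ N=j\}\]
is open and closed in $\Sigma$. A component of $\Sigma$ either lies in one of these sets or meets none of them. In both cases \eqref{eq:N} bounds $\lambda$ on it, so it is compact.

\emph{Proof of (b).} The function $v=\partial_\lambda\psi^\lambda$ solves
\begin{equation}\label{eq:v}
v''=-\gamma'(\psi^\lambda)v,\qquad v(0)=0,\qquad v'(0)=1.
\end{equation}
So $|v'|\le C$, and $v'\ge\frac12$ on an interval $[-y_0,0]$ independent of $\lambda$. Let $|\lambda|\ge\lambda_*$. The integral of $\varphi'^2+l^2\varphi^2$ over $[-y_0,0]$ is at least $l\tanh(ly_0)$. Over $[-h,-y_0]$ it is at most $C$, by Caccioppoli's inequality and $0\le\varphi\le1$. By \eqref{eq:Dl}, $\lambda D_\lambda>0$ for all large $l$, uniformly in $|\lambda|\ge\lambda_*$.

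For large $k$, the function $\lambda^2d(k,\lambda)$ is negative at $\pm\lambda_*$ and tends to infinity with $|\lambda|$. So it has exactly one zero $\lambda_k^\pm$ on each half-line $\pm\lambda\ge\lambda_*$, and these zeros are simple bifurcation values. If $2k>N_0$, the component of $(\lambda_k^\pm,0,0)$ lies in $\Sigma_{2k}^\pm$, which contains no other trivial solution. Hence (B) fails and (A) holds. The last assertion follows from \eqref{eq:N}.

\emph{Proof of (c).} Since $\gamma'\le0$, \eqref{eq:v} gives $\partial_\lambda\psi_y^\lambda\ge1$ on $[-h,0]$. Also $|\psi^0_y|\le C|\gamma(0)|$. Choose $\delta_*\le\delta_1$ so small that $\psi_y^\lambda$ has the sign of $\lambda$ for $|\lambda|\ge\delta_1$. By \eqref{eq:Dl}, each $d(k,\cdot)$ then has at most one zero on each half-line $\pm\lambda\ge\delta_1$, and this zero is simple.

Let $\CC$ be a component that contains a trivial solution but no touching wave. By (a), it is a compact set of proper waves. By Lemma \ref{lem:gap}, it lies over one of the two half-lines. By Lemma \ref{lem:disp}, there is a largest $k$ such that $d(k,\lambda)=0$ for some $(\lambda,0,0)\in\CC$.

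We now use the standard device of restricting to a shorter period; compare \cite{dB} and \cite[Rem.~5.4]{WW}. By maximality of $k$, this $\lambda$ is a simple bifurcation value for the problem with period $L/k$. Its component in that problem is a closed subset of $\CC$. By Theorem \ref{thm:WW}, it contains a trivial solution $(\lambda',0,0)$ with $\lambda'\neq\lambda$. Then $d(jk,\lambda')=0$ for some $j\in\N$. Uniqueness of the zero excludes $j=1$, and maximality of $k$ excludes $j\ge2$. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
Each of (A), (B) and (C) can be the only alternative that holds. This follows from part (b), Proposition \ref{prop:loop} and Proposition \ref{prop:unbounded}, respectively. In particular, (a) is false without a growth condition, and the conclusion of (c) is false for general bounded $\gamma$.
\end{remark}

\begin{remark}
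Some questions remain open. In Proposition \ref{prop:unbounded} it is the parameter $\lambda$ that escapes, while the waves themselves stay bounded. We do not know whether the vorticity can be unbounded on a continuum without touching waves when \eqref{eq:G} fails. We have not determined the best value of $a_*$. Nor do we know whether (c) needs the smallness of $\gamma(0)$.
\end{remark}

\end{document}
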